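\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\wh}{\widehat}
\newcommand{\lc}{\lesssim}
\newcommand{\lp}{\lessapprox}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vth}{\vartheta}
\newcommand{\sh}{{\mathrm{sh}}}
\newcommand{\lo}{{\mathrm{lg}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Radial Fourier multipliers and the dependence on the dimension}
\author{Claude}
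\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $1<p<2$. We show that, in high dimensions, the norm of a radial convolution operator on $L^p(\R^d)$ is determined up to a factor polynomial in $d$ by its action on characteristic functions of balls. This sharpens the characterization of Heo, Nazarov and Seeger. No test function yields a factor of less than polynomial growth. For exponents strictly between $p$ and $p'$ the same test gives bounds that are independent of the dimension.
\end{abstract}

\maketitle

\section*{Introduction}

A bounded convolution operator on $L^2(\R^d)$ with a radial kernel has the form $m(L)$, where $L=-\Delta$ and $m$ is a bounded measurable function on $(0,\infty)$; its Fourier multiplier is $m(|\xi|^2)$. Fix $1<p<2$. A lower bound for the norm of $m(L)$ on $L^p(\R^d)$ is obtained by testing on the dilates of a single nonzero function $\eta\in L^p\cap L^2$:
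$$
\cB_\eta(m)=\sup_{t>0}\frac{\|m(L)[\eta(t\cdot)]\|_p}{\|\eta(t\cdot)\|_p}
=\sup_{t>0}\frac{\|m(tL)\eta\|_p}{\|\eta\|_p}.
$$
Garrig\'os and Seeger \cite{gs} found that for $p<\frac{2d}{d+1}$ a test of this kind decides boundedness on the subspace $L^p_{\rm rad}$ of radial functions. Heo, Nazarov and Seeger \cite[Theorem 1.1]{hns} proved that in high dimensions it decides boundedness on the whole space: for every Schwartz function $\eta\ne0$,
\begin{equation}\label{hns}
\|m(L)\|_{p\to p}\le C(p,d,\eta)\,\cB_\eta(m),\qquad d>\tfrac{2+p}{2-p}.
\end{equation}
Results for compactly supported multipliers in dimensions three and four were later obtained by Cladek \cite{cladek}.

For a given $p$, inequality \eqref{hns} concerns all large dimensions, but it does not tell how accurate the test is as $d\to\infty$. Its proof uses covering arguments, Whitney decompositions and nontangential maximal functions, and produces constants that are at least exponential in $d$. Such a loss can be as large as the norm one wants to find; for instance, the norm of $e^{-zL}$ is the $d$-th power of its norm in one dimension. The dimension free estimates of semigroup theory (\cite{stein}, \cite{cowling}, \cite{cd}), on the other hand, apply only to holomorphic multipliers. We are not aware of any earlier subexponential bound in \eqref{hns}. We shall prove that, for the best choice of $\eta$, the constant lies between two positive powers of $d$.

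\section{Statement of results}

Our test function is the characteristic function of a ball. Put
$$
\cB(m)=\sup_B\,|B|^{-1/p}\,\|m(L)\chi_B\|_p,
$$
where $B$ runs over all balls in $\R^d$. For $p\le q\le 2$ let
$$
D=\min\{d,\ (q-p)^{-1}\},
$$
so that $D=d$ when $q=p$.

\begin{theorem}\label{upper}
There is an absolute constant $A$ with the following property. Let $1<p<2$, $d>\frac{2+p}{2-p}$, and let $m$ be bounded. Then
\begin{equation}\label{endpoint}
\cB(m)\le\|m(L)\|_{p\to p}\le C_p\,d^A\,\cB(m),
\end{equation}
where $C_p$ depends only on $p$. More generally,
\begin{equation}\label{general}
\|m(L)\|_{q\to q}\le C_p\,D^A\,\cB(m),\qquad p\le q\le2.
\end{equation}
\end{theorem}

One would like to remove the factor $d^A$ from \eqref{endpoint}, if necessary by choosing a better test function in each dimension. This is impossible.

\begin{theorem}\label{lower}
Let $1<p<2$. There are $c_p,\delta_p>0$ such that for every $d\ge1$, every $q\in[p,2]$ and every nonzero $\eta\in L^p\cap L^2(\R^d)$, radial or not, there is a bounded $m$ with
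$$
\infty>\|m(L)\|_{q\to q}\ge c_p\,D^{\delta_p}\,\cB_\eta(m)>0.
$$
\end{theorem}

Theorem \ref{upper} implies that the norms of $m(L)$ on $L^p$ and on $L^p_{\rm rad}$ differ by at most a factor $C_pd^A$. By \eqref{general} and duality, the norm on $L^p_{\rm rad}$ controls the norm on $L^q$, $p<q<p'$, with a constant that does not depend on $d$ at all.

The ball may be replaced by a Schwartz function, as in \eqref{hns}. Indeed, suppose that $\eta$ is a Schwartz function with $\|\eta-\chi_B\|_p\le(2C_pd^A)^{-1}\|\chi_B\|_p$, and that $\cB_\eta(m)<\infty$. Then $\|m(L)\|_{p\to p}$ is finite by \eqref{hns}, and
$\cB(m)\le2\cB_\eta(m)+(2C_pd^A)^{-1}\|m(L)\|_{p\to p}$. Hence \eqref{hns} holds with $C(p,d,\eta)=4C_pd^A$.

We do not enlarge the range of $p$ in a fixed dimension. The new part of Theorem \ref{upper} concerns large $d$, and the theorem extends to every smaller dimension in which \eqref{hns} is valid. The values of $A$ and $\delta_p$ given by our proofs are far apart, and we have not determined the optimal exponent. We also leave open whether the norms on $L^p$ and on all of $L^p_{\rm rad}$ are comparable uniformly in $d$.

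\medskip
\noindent{\it Structure of the paper.}
In \S\ref{mainsect} we estimate convolutions with radial kernels supported far from the origin. As in \cite{hns}, we play $L^2$ bounds against the size of supports. Here the density threshold depends on $d$, so that exponential losses occur only in error terms; in the main term they cancel exactly, by Beckner's inequality. In \S\ref{atomsect} we show how to sum over frequency scales at polynomial cost. These results dispose of the long range part of the operator in \S\ref{longsect}. The remaining part is compared in \S\ref{gausssect} with complex Gaussian kernels, whose norms are known exactly. Theorem \ref{upper} is proved in \S\ref{concl}, and Theorem \ref{lower} in \S\ref{lowsect}.

\medskip
\noindent{\it Notation.}
Throughout,
$$
a=1/p,\qquad b=1-a,\qquad n=d/2,\qquad \omega=|S^{d-1}|=2\pi^n/\Gamma(n),
$$
and $\wh f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$. The constants $c,C$ and those implicit in $\lc$, $\asymp$, $O(\cdot)$ depend \emph{only on $p$}. We write $X\lp Y$ if $X\lc d^AY$ for an absolute constant $A$, which may change from line to line. In \S\S\ref{mainsect}--\ref{gausssect} we assume that $d\ge d_0(p)$, with $d_0(p)$ sufficiently large. If $\rho$ is a power of $2$, then $\cQ_\rho$ is the family of dyadic cubes in $\R^d$ of sidelength $\rho$.

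\medskip
\noindent{\it Quoted results.}
Besides \eqref{hns} and some classical facts we use the following.

\smallskip
(I) \cite[Lemma 2.2]{hns}. If $p_0<p<p_1$ and $\|F_j\|_{p_i}^{p_i}\le2^{jp_i}s_j$ for $i=0,1$ and $j\in\Z$, then $\|\sum_jF_j\|_p^p\le C(p_0,p_1,p)\sum_j2^{jp}s_j$.

(II) \cite{beckner}. $\|\wh f\|_{p'}\le(2\pi)^{2nb}(b^b/a^a)^n\|f\|_p$.

(III) \cite{stein}, see also \cite[\S3]{cd}. If $m(\la)=\la\int_0^\infty w(t)e^{-t\la}dt$, then $\|m(L)\|_{q\to q}\lc\|w\|_\infty$ for $p\le q\le p'$.

(IV) \cite[\S3]{cd}. For $p\le q\le2$ and real $\gamma$,
$$\|L^{i\gamma}\|_{q\to q}\lc(1+|\gamma|)^{1/2}e^{\phi_q|\gamma|},\qquad\phi_q=\arcsin(2/q-1).$$

(V) \cite{weissler}, \cite{epperson}, see also \cite{in}. The operator $T_\zeta$ that multiplies the Hermite polynomial of degree $j$ by $\zeta^j$ is a contraction on $L^p(\R,e^{-x^2/2}dx)$ if $(a-b)|1-\zeta^2|\le1-|\zeta|^2$.

\section{The main inequality}\label{mainsect}

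The logarithm of $\varrho^{-2}\sin^4\varrho$ has negative second derivative on $(0,\pi)$, and the value of this function at $\pi/2$ exceeds its supremum over $[\pi,\infty)$. We dilate and normalize it so that its maximum is $1$ and is attained at $\varrho=1$, and call the result $\vth$. Then
$0\le\vth(e^u)\le\exp(-c\min\{|u|,u^2\})$. Define $\psi$ by
$$\wh\psi(\xi)=\vth(|\xi|)^{d^2}.$$
Since $\vth$ is an even entire function of exponential type at most $4\pi$, the function $\psi$ is supported in $\{|x|\le13d^2\}$. Moreover
\begin{equation}\label{psi}
0\le\wh\psi\le1,\qquad\wh\psi(\xi)\lc\min\{|\xi|,|\xi|^{-1}\}^{2d}.
\end{equation}
Let $\sigma_r$ be surface measure on $\{|x|=r\}$, so that
$\wh\sigma_r(\xi)=(2\pi)^nr^n|\xi|^{1-n}J_{n-1}(r|\xi|)$. For $\nu\ge1/2$ one has $|J_\nu|\le1$, and $J_\nu(x)^2\le(x^2-\nu^2)^{-1/2}$ if $x>\nu$ (\cite[\S13.74]{watson}). Thus
\begin{equation}\label{bessel}
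|\wh\sigma_r(\xi)|\lc\sqrt d\,(2\pi)^n(r/|\xi|)^{(d-1)/2}.
\end{equation}
Put $\eps_d=(2\pi)^{-n}\omega^{1/2}$.

\begin{proposition}\label{main}
Let $\rho\ge d^3$ be a power of $2$, and let $H\in L^p$ be radial and vanish for $|x|<\rho^2$. Then
$$
\|H*\psi*h\|_p\lc\rho^8\,\eps_d^{-1}\,\|H\|_p\Big(\sum_{Q\in\cQ_\rho}\|h\chi_Q\|_2^p\Big)^{1/p}.
$$
\end{proposition}

We may assume that $H$ and $h$ have compact support. Tile $\R^d\times[\rho^2,\infty)$ by dyadic cubes $Q\times I$ of sidelength $\rho$, and label each by its center $z=(y,r)$. Write $H(r)$ for the profile of $H$, and put
$$
\mu_I=\frac{\int_IH(\varrho)\sigma_\varrho\,d\varrho}{\int_I|H(\varrho)|\,d\varrho},\qquad
h_Q=\eps_d\frac{h\chi_Q}{\|h\chi_Q\|_2},\qquad F_z=\mu_I*\psi*h_Q,
$$
with $0/0=0$. Let $v_z=\omega r^{d-1}$ and $v(\cE)=\sum_{z\in\cE}v_z$. Since $r\ge d^2\rho$, we have $\varrho^{d-1}\asymp r^{d-1}$ whenever $|\varrho-r|\le d\rho$.

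\begin{lemma}\label{basic}
(i) $F_z$ is supported in the annulus $\{x:||x-y|-r|\le d\rho\}$, whose measure is $\lc d\rho\,v_z$.

(ii) If $|c_z|\le1$ and the radii of the points of $\cE$ lie in an interval of length $S\ge\rho$, then $\|\sum_{z\in\cE}c_zF_z\|_2^2\lc S\,v(\cE)$.

(iii) If $|z-z'|\ge\rho^2$, then
$$|\langle F_z,F_{z'}\rangle|\le(C\rho)^d\,\omega\,\Big(\frac{rr'}{|z-z'|}\Big)^{(d-1)/2}.$$
\end{lemma}

\begin{proof}
Part (i) is clear. By \eqref{psi} and \eqref{bessel}, $\|\wh\mu_I\wh\psi\|_\infty^2\,\eps_d^2\lc d\,v_z$. The $h_Q$ have disjoint supports, so the left side in (ii) is $\lc d\,v(\cE)$ if only one radius occurs. In general there are at most $2S/\rho$ radii, and (ii) follows from the Cauchy--Schwarz inequality.

The scalar product in (iii) equals $\iint h_Q(x)\overline{h_{Q'}(x')}\,\Phi(x'-x)\,dx\,dx'$, where $\wh\Phi=\wh\mu_I\overline{\wh\mu_{I'}}\,\wh\psi^2$ is radial. By \eqref{psi} and three applications of \eqref{bessel},
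$$
|\Phi(x)|\le\int_0^\infty|\wh\Phi(\varrho)|\,|\wh\sigma_\varrho(x)|\,d\varrho\le C^d(rr'/|x|)^{(d-1)/2}.
$$
If the supports of $F_z$ and $F_{z'}$ meet, then $|r-r'|\le|y-y'|+2d\rho$, and hence $\operatorname{dist}(Q,Q')\ge|z-z'|/3$. Finally, $\|h_Q\|_1\|h_{Q'}\|_1\le\rho^d\eps_d^2\le\rho^d\omega$.
\end{proof}

\begin{lemma}\label{level}
If $\cE$ is finite, $|c_z|\le1$ and $\la\ge1$, then
$$
\Big|\Big\{x:\Big|\sum_{z\in\cE}c_zF_z(x)\Big|>\la\Big\}\Big|\lc\rho^8\la^{-2+16/d}\,v(\cE).
$$
\end{lemma}

\begin{proof}
Let $S$ be the least power of $2$ with $S\ge\rho^8\la^{16/d}$. Call a dyadic cube in $\R^{d+1}$ of sidelength $s$ \emph{admissible} if $s\ge S$ and the cube lies in $\{r\ge s\}$. Call it \emph{dense} if, in addition, it contains more than $s^{d/4}$ points of $\cE$.

Let $R$ be a dense cube, and let $z_0=(y_0,r_0)$ be a point of $\cE\cap R$ with the least radius. All $F_z$ with $z\in\cE\cap R$ are supported where $||x-y_0|-r_0|\le2ds$. As $r_0\ge s\ge d^{24}$, this set has measure at most
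$$
(Cd)^ds\,v_{z_0}\le(Cd)^ds^{1-d/4}v(\cE\cap R)\le s^{-d/8}v(\cE\cap R)\le\la^{-2}v(\cE\cap R).
$$
The maximal dense cubes are disjoint. Hence the points in dense cubes contribute only on a set of measure at most $\la^{-2}v(\cE)$.

Let $\cE'$ be the set of remaining points. By Chebyshev's inequality it suffices to show that
\begin{equation}\label{L2}
\Big\|\sum_{z\in\cE'}c_zF_z\Big\|_2^2\lc S\,v(\cE).
\end{equation}
Let $G_j$ be the part of this sum with $jS\le r<(j+1)S$. The left side of \eqref{L2} is
$$\lc\sum_{j\ge0}\|G_j\|_2^2+\sum_{j'\ge1}\sum_{j\ge j'+2}|\langle G_j,G_{j'}\rangle|,$$
and Lemma \ref{basic}(ii) takes care of the first sum. For the second, fix $z$ and consider those $z'\in\cE'$ for which $S\le r'\le r-S$ and $\langle F_z,F_{z'}\rangle\ne0$. Sort them by the power $s$ of $2$ for which
$$s\le\min\{|z-z'|,r'\}<2s.$$
Then $s\ge S$. The dyadic cube of sidelength $s$ containing $z'$ is admissible, so it contains at most $s^{d/4}$ points of $\cE'$.

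The points with $|z-z'|<2s$ lie in at most $5^{d+1}$ such cubes, and each has $|\langle F_z,F_{z'}\rangle|\le(C\rho)^dv_zs^{-(d-1)/2}$. For the other points $r'<2s\le|z-z'|$. Thus $r\le2|z-z'|$, and $|\langle F_z,F_{z'}\rangle|\le(C\rho)^d\omega s^{(d-1)/2}$. They also satisfy $||y'-y|-r|\le3s$, so by comparing volumes we see that they lie in at most $(Cd)^d(r/s)^{d-1}$ cubes. Altogether,
$$
\sum_{z'}|\langle F_z,F_{z'}\rangle|\le(Cd\rho)^d\,v_z\sum_{s\ge S}s^{d/4-(d-1)/2}\lc(Cd\rho)^d\rho^{4-2d}\,v_z\lc v_z.
$$
Summing over $z$ gives \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $p_0=1$ and $p_1=1+p/2$. Lemma \ref{level} and Lemma \ref{basic}(i) show that $\|\sum_\cE c_zF_z\|_{p_i}^{p_i}\lc\rho^8v(\cE)$ when $|c_z|\le1$. Sorting arbitrary coefficients by size and using (I), we get
$\|\sum c_zF_z\|_p^p\lc\rho^8\sum|c_z|^pv_z$. Now take $c_z=\eps_d^{-1}\|h\chi_Q\|_2\int_I|H|$, and use that
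$\sum_I(\int_I|H|)^p\,\omega r^{d-1}\lc\rho^{p-1}\|H\|_p^p$.
\end{proof}

The constants in Proposition \ref{main} match the norm of a particular Gaussian. Let
$$
\wh g_\circ(\xi)=e^{nb(1-|\xi|^2)},\qquad\text{so that}\qquad\|g_\circ\|_p=\Big(\frac e{4\pi nb}\Big)^{nb}a^{na}.
$$

\begin{corollary}\label{far}
Let $\rho$ and $H$ be as in Proposition \ref{main}, suppose that $\|H\|_p\le\|g_\circ\|_p$, and let $K=H*\psi*\psi$. Then

(i) $\|K*f\|_p\lc\rho^8\|f\|_p$;

(ii) $\|K*f\|_p\le\rho^{-2}\|F\|_p$ if $|f|\le F$ and $F$ is constant on each cube of $\cQ_\rho$.
\end{corollary}

\begin{proof}
We apply the proposition with $h=\psi*f$. By \eqref{psi}, the norm of $\wh\psi$ in $L^{1/(a-1/2)}$ is $\lc\omega^{a-1/2}$. Plancherel's theorem, H\"older's inequality and (II) show that convolution with $\psi$ maps $L^p$ to $L^2$ with norm
$$\lc N_d:=(2\pi)^{-n}\omega^{a-1/2}(2\pi)^{2nb}(b^b/a^a)^n.$$
Since $\omega\asymp\sqrt n\,(\pi e/n)^n$ by Stirling's formula,
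$$
\eps_d^{-1}\|g_\circ\|_pN_d=\omega^{-b}(\pi e/n)^{nb}\lc1.
$$
Therefore $\|K*f\|_p^p\lc\rho^{8p}\sum_Q\|f\chi_{Q^+}\|_p^p$, where $Q^+$ is concentric with $Q$ and has sidelength $\rho+26d^2$. We average this inequality over all translates of $f$. The sum becomes $(1+26d^2/\rho)^d\|f\|_p^p\lc\|f\|_p^p$, which proves (i).

For (ii) we only use that $\wh\psi\le1$ and that $Q^+$ meets at most $3^d$ cubes of $\cQ_\rho$. This gives $(\sum_Q\|h\chi_Q\|_2^p)^{1/p}\le3^d\rho^{-d(a-1/2)}\|F\|_p$. As $\eps_d^{-1}\|g_\circ\|_p\le C^dn^{n(a-1/2)}$, we obtain the constant $C^d\rho^8(\sqrt d/\rho)^{d(a-1/2)}$, and this is at most $\rho^{-2}$ for large $d$.
\end{proof}

\section{Atomic decompositions and summation of scales}\label{atomsect}

Let
$$\Psi(\la)=\frac\la{(1+\la)^2}=\int_0^\infty(1-t)e^{-t}e^{-t\la}\,dt,\qquad\|K\|_*=\int(1+|x|)|K(x)|\,dx.$$
The norm $\|\cdot\|_*$ is submultiplicative under convolution. By the integral formula, the kernel $\mathcal K$ of $\Psi(L)$ satisfies
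$\|\mathcal K\|_1+\|\partial_i\mathcal K\|_1\lc1$ and $\|\mathcal K\|_*\lc\sqrt d$. We also have $\Psi(4^{-s}\la)=\la\int_0^\infty4^st\,e^{-4^st}e^{-t\la}dt$. So (III) applies to all sums $\sum_s\pm\Psi(4^{-s}L)$, and Khintchine's inequality and duality give
\begin{equation}\label{LP}
\Big\|\sum_{s\in\Z}\Psi(4^{-s}L)h_s\Big\|_p\lc\Big\|\Big(\sum_s|h_s|^2\Big)^{1/2}\Big\|_p.
\end{equation}

The next result belongs to the circle of ideas of \cite{carbery}, \cite{seeger} and \cite[\S7]{hns}. To avoid exponential constants we halve one side of a box at a time, and we never dilate boxes.

\begin{proposition}\label{glue}
Let $\ell_0\ge d$, and let $\{K_t\}_{t>0}$ be a measurable family of convolution kernels, each having the following two properties.

(a) $\|K_t*f\|_p\le\|f\|_p$.

(b) For every integer $\ell\ge\ell_0$ one can write $K_t=K'+K''$, where $\|K'\|_*\le2^{\ell/4}$, and $\|K''*f\|_p\le\ell^{-2}\|F\|_p$ whenever $|f|\le F$ and $F$ is constant on each cube of $\cQ_{2^\ell}$.

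\noindent Then
$\int_0^\infty\wh K_t(\sqrt t\,\xi)\,\Psi(t|\xi|^2)^2\,\frac{dt}t$
is a Fourier multiplier of $L^p$ with norm $\lc d\,\ell_0$.
\end{proposition}

\begin{proof}
By (a), $|\wh K_t|\le1$, so the integral converges boundedly. Write $t=t_04^{-s}$ with $1\le t_0<4$. By Minkowski's inequality and scaling it suffices to estimate finite sums $\sum_s\Psi(4^{-s}L)V_s$, where $V_s$ has the multiplier $\Psi(4^{-s}|\xi|^2)\wh K_{t_04^{-s}}(2^{-s}\xi)$.

For $l\in\Z$ and $0\le i<d$ consider the tiling of $\R^d$ by dyadic boxes $W$ whose first $i$ sides have length $2^{l+1}$ and whose other sides have length $2^l$. We write $l=l(W)$. These tilings are nested, and each box is one half of its parent. Let $f$ be bounded with compact support. Let $\cW_j$ consist of the maximal boxes on which the mean of $|f|$ exceeds $2^j$, and let $\Omega_j$ be their union. Doob's inequality gives
$\sum_j2^{jp}|\Omega_j|\lc\|f\|_p^p$.

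Let $g_j$ be obtained from $f$ by averaging over each $W\in\cW_j$. Then $|g_j|\le2^{j+1}$, $g_j=f$ for large $j$, and $g_j\to0$ in $L^p$ as $j\to-\infty$. So $f$ is the sum of the atoms
$$f_{j,W}=(g_{j+1}-g_j)\chi_W,\qquad W\in\cW_j,$$
which have mean zero and are $O(2^j)$. It is enough to consider a finite sum $\tilde f$ of these atoms. At the cost of a factor $d$ we may assume that all its boxes have the same index $i$. Atoms that do not occur in $\tilde f$ are set equal to zero. By \eqref{LP} we have to prove
\begin{equation}\label{square}
\Big\|\Big(\sum_s|V_s\tilde f|^2\Big)^{1/2}\Big\|_p\lc\ell_0\|f\|_p.
\end{equation}
Put
$$f_W=\sum_jf_{j,W},\qquad f^l=\sum_{l(W)=l}f_W,\qquad X_l^p=\sum_{l(W)=l}|W|\,\|f_W\|_\infty^p.$$
Then $\sum_lX_l^p\lc\|f\|_p^p$. We split
\begin{equation}\label{split}
V_s\tilde f=\sum_{\ell<\ell_0}V_sf^{\ell-s}
+\sum_{\ell\ge\ell_0}\ \sum_{l(W)=\ell-s}\chi_{W^c}V_sf_W
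+\sum_{l(W)\ge\ell_0-s}\chi_WV_sf_W.
\end{equation}

We claim that the term with index $\ell$ has $L^p$ norm $\lc\min\{1,d2^\ell\}X_{\ell-s}$ if $\ell<\ell_0$, and $\lc\ell^{-2}X_{\ell-s}$ if $\ell\ge\ell_0$. Since the $\ell^2$ norm in $s$ is at most the $\ell^p$ norm, this gives \eqref{square} for the first two sums in \eqref{split}. In proving the claim we may take $s=0$.

By averaging $f_W$ in one variable after another and taking primitives of the successive differences, we write $f_W=\sum_{\nu=1}^d\partial_\nu v_\nu$, with $v_\nu$ supported in $W$ and $|v_\nu|\lc2^{l(W)}\|f_W\|_\infty$. The claim for $\ell<\ell_0$ follows from this, from (a), and from the bounds on $\mathcal K$.

For $\ell\ge\ell_0$ we use (b). For each $y$ the sets $(W+y)\setminus W$ with $l(W)=\ell$ are disjoint and have measure at most $\sqrt d\,|y|2^{-\ell}|W|$. By Minkowski's inequality the contribution of $K'$ is at most
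$$
X_\ell\int|\mathcal K*K'(y)|\,(\sqrt d\,|y|2^{-\ell})^{1/p}\,dy\lc d\,2^{-\ell/4}X_\ell\lc\ell^{-2}X_\ell.
$$
Writing $\chi_{W^c}=1-\chi_W$, we see that the contribution of $K''$ is
$$\lc\|K''*f^\ell\|_p+\Big(\sum_{l(W)=\ell}\|K''*f_W\|_p^p\Big)^{1/p}\lc\ell^{-2}X_\ell.$$

The square function of the last sum in \eqref{split} is at most $\sum_j\Phi_j$, where
$\Phi_j^2=\sum_{W\in\cW_j}\chi_W\sum_s|V_sf_{j,W}|^2$. Plancherel's theorem gives $\|\Phi_j\|_2^2\lc4^j|\Omega_j|$. Since $\Phi_j$ is supported in $\Omega_j$, also $\|\Phi_j\|_1\lc2^j|\Omega_j|$. By (I), $\|\sum_j\Phi_j\|_p\lc\|f\|_p$.
\end{proof}

\section{Removing the long range part}\label{longsect}

A radial Schwartz function with profile $f(r)$ equals $-\int_0^\infty f'(r)\chi_{B_r}\,dr$, where $B_r=\{|x|<r\}$. Hence
\begin{equation}\label{layers}
\|m(tL)f\|_p\le\cB(m)\int_0^\infty|f'(r)|\,|B_r|^a\,dr,\qquad t>0.
\end{equation}

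\begin{proposition}\label{long}
If $\cB(m)\le1$, then $m=m^\lo+m^\sh$, where $\|m^\lo(L)\|_{p\to p}\lp1$ and $m^\sh$ is a bounded function satisfying
$$\big|\partial_u^N[m^\sh(e^u)]\big|\le d^{9N},\qquad N=d^2.$$
\end{proposition}

\begin{proof}
Let $H_t=m(L/t)g_\circ$. By \eqref{layers} and Stirling's formula,
$$
\frac{\|H_t\|_p}{\|g_\circ\|_p}\le\frac{\Gamma(na+1)}{a^{na}\,\Gamma(n+1)^a}\lc\sqrt d.
$$
Let $c_d=\int_0^\infty e^{nb(1-t)}\vth(\sqrt t)^{2N}\Psi(t)^2\,dt/t$. The interval $|t-1|\le1/d$ shows that $c_d\gtrsim1/d$. We have
$$
m(|\xi|^2)=c_d^{-1}\int_0^\infty(\wh H_t\wh\psi^2)(\sqrt t\,\xi)\,\Psi(t|\xi|^2)^2\,\frac{dt}t.
$$
Let $\rho$ be the least power of $2$ with $\rho\ge d^3$. Write $H_t=H_t^\sh+H_t^\lo$, where $H_t^\sh$ is the restriction of $H_t$ to $\{|x|<\rho^2\}$, and split $m$ accordingly.

The kernels $H_t^\lo*\psi*\psi$, divided by $C\sqrt d\,\rho^8$, satisfy the hypotheses of Proposition \ref{glue} with $\ell_0=d^3$. Indeed, (a) is Corollary \ref{far}(i). For (b), let $\rho'$ be the least power of $2$ with $\rho'\ge\ell$, and cut $H_t^\lo$ at $|x|=\rho'^2$. Corollary \ref{far}(ii) applies to the outer part. Since $\|H_t\|_p\le C^d$ and $\|\psi\|_\infty\lc1$, H\"older's inequality gives $\|K'\|_*\le\ell^{Cd}\le2^{\ell/4}$ for the inner part. Thus $\|m^\lo(L)\|_{p\to p}\lp1$.

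Next, $m^\sh(e^u)=c_d^{-1}\int_0^\infty E_t(u+\log t)\,dt/t$, where
$$E_t(u)=\wh{H_t^\sh}(\varrho e_1)\,\vth(\varrho)^{2N}\,\Psi(\varrho^2)^2,\qquad\varrho=e^{u/2}.$$
On the complex disc of radius $\rho^{-2}(1+\varrho)^{-1}$ about a real point $u$, the variable $\varrho$ moves by at most $\rho^{-2}\min\{1,\varrho\}$. There the first factor is bounded by $e\|H_t^\sh\|_1\le d^{Cd}\le C^N$, and so $|E_t|\le C^N\min\{\varrho,\varrho^{-1}\}^{4N}$. Cauchy's estimates give
$|E_t^{(N)}(u)|\le(CN\rho^2)^Ne^{-|u|}$. Since $N\rho^2\lc d^8$, the assertion follows.
\end{proof}

\section{Comparison with complex Gaussian kernels}\label{gausssect}

We now use the Mellin transform, in the spirit of \cite{cowling} and \cite{meda}. Fix a real function $\varphi$ on $\R$ with $\wh\varphi\in C_c^\infty(-1,1)$ and $\sum_{k\in\Z}\wh\varphi(\cdot-k)=1$. For bounded $m$ put
$$
M(u)=m(e^u),\qquad M_k=M*(e^{ik\cdot}\varphi),\qquad m_k(\la)=M_k(\log\la).
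$$
Then $M=\sum_kM_k$ in the sense of distributions. We shall find a weight $W_k$ such that, up to polynomial factors, $W_k\|m_k\|_\infty$ is both an upper bound for $\|m_k(L)\|_{p\to p}$ and a lower bound for $\cB(m)$. Replacing $m$ by $\overline m$ changes neither the operator norm nor $\cB(m)$, and it interchanges $k$ and $-k$. So we put $W_{-k}=W_k$ and consider only $k\ge0$.

For real $k\ge0$ define $0<\tau\le\tau'$ and $\alpha,\beta$ by
$$
\tau\tau'=ab,\qquad n(\tau'-\tau)=k,\qquad\alpha=a+i\tau,\qquad\beta=a+i\tau'.
$$
Then
\begin{equation}\label{ray}
\frac{\alpha(1-\alpha)}\tau=\frac{\beta(1-\beta)}{\tau'}=\tau+\tau'-i(a-b).
\end{equation}
Denote the argument of this number by $-\theta_k$, and set
$$
z_k=e^{i(\theta_k-\pi/2)},\qquad
\nu_k=\Big|\frac\beta\alpha\Big|^a\,\Big|\frac{1-\alpha}{1-\beta}\Big|^b,\qquad
W_k=\nu_k^n\,e^{k\theta_k}.
$$
Note that $\theta_0=\phi_p$ and $\nu_0=1$. The following lemma is a form of the results of Weissler \cite{weissler} and Epperson \cite{epperson}. We include the change of variables.

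\begin{lemma}\label{heat}
For all $t>0$ and $j\ge1$, the norm of $e^{-tz_kL}$ on $L^p(\R^j)$ is at most $\nu_k^{j/2}$. In particular $\nu_k\ge1$.
\end{lemma}

\begin{proof}
By Fubini's theorem, scaling and continuity we may take $j=1$, one value of $t$, and $k>0$. By \eqref{ray}, $z=\frac{\alpha-\beta}{\alpha(1-\alpha)}$ is a positive multiple of $z_k$. Put $R=\sqrt{\tau'/\tau}$ and $\zeta=R/(1+z\alpha)$. Then
$$
1+z\alpha=\frac{1-\beta}{1-\alpha},\qquad\frac{\alpha R^2}{1+z\alpha}=\beta,\qquad
\zeta^2=\frac{\beta(1-\alpha)}{\alpha(1-\beta)}=1-\frac z{1+z\alpha}.
$$
For polynomials $v$ these identities give
$$
e^{-zL/2}\big[e^{-\alpha x^2/2}v\big](Rx)=(1+z\alpha)^{-1/2}e^{-\beta x^2/2}\,T_\zeta v(x).
$$
This is checked by Gaussian integration on the generating function $v=e^{yx-y^2/2}$, for which $T_\zeta v=e^{\zeta yx-\zeta^2y^2/2}$. Since $|\alpha(1-\beta)|=a\tau'+b\tau$ and $|\beta(1-\alpha)|=a\tau+b\tau'$, we have $1-|\zeta|^2=(a-b)|1-\zeta^2|$, and (V) applies. As $\Re\alpha=\Re\beta=1/p$, the norm of $e^{-zL/2}$ is at most $R^a|1+z\alpha|^{-1/2}=\nu_k^{1/2}$. It is at least $1$, the supremum of the multiplier.
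\end{proof}

Since $\tau+\tau'=(4ab+k^2/n^2)^{1/2}$, we have $\nu_k\asymp(1+k/n)^{a-b}$, $\theta_k\asymp(1+k/n)^{-1}$ and $\theta_k=\phi_p+O(k^2/n^2)$. For a large constant $C_1$ it follows that $W_k\ge e^{ck}$ if $k\le C_1n$, and $W_k\ge e^{cn}(k/n)^{cn}$ if $k>C_1n$. We record three consequences:
\begin{equation}\label{W}
\begin{gathered}
W_k\le(C(1+k))^d,\qquad W_k\gtrsim e^{\phi_pk}\quad\text{for }k\le\sqrt d,\\
\sum_{k>\sqrt d}(1+k)W_k^{-1}\lc e^{-c\sqrt d}.
\end{gathered}
\end{equation}
In the next two proofs we use that $\|\kappa\|_1\lc\|\wh\kappa\|_{C^1}$ if $\wh\kappa$ is supported in an interval of length $4$.

\begin{lemma}\label{suff}
$\|m_k(L)\|_{p\to p}\lc(d+k)^A\,W_k\,\|m_k\|_\infty$, with $A$ absolute.
\end{lemma}

\begin{proof}
Let $\Theta(u)=e^{2u}\exp(-z_ke^u)$, so that $\wh\Theta(\gamma)=z_k^{i\gamma-2}\Gamma(2-i\gamma)$. For $|\gamma-k|\le2$, Stirling's formula shows that $|\wh\Theta(\gamma)|\asymp(1+k)^{3/2}e^{-k\theta_k}$ and $\wh\Theta'/\wh\Theta=O(\log(2+k))$. Dividing by $\wh\Theta$ near the spectrum of $M_k$, we get $M_k=\Theta*w$ with $\|w\|_\infty\lc e^{k\theta_k}\|m_k\|_\infty$. That is,
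$$
m_k(\la)=\int_0^\infty w(-\log t)\,(1+t\la)^4e^{-z_kt\la}\,\Psi(t\la)^2\,\frac{dt}t.
$$
The operator $(1+L)^4e^{-z_kL}$ is a sum of $(d+1)^4$ tensor products of one-dimensional convolutions. Each factor is a derivative of order at most $8$ of $(4\pi z_k)^{-1/2}e^{-x^2/4z_k}$, and at most four factors are differentiated. Since $\Re z_k\gtrsim(1+k)^{-1}$, each factor has $\|\cdot\|_*\lc(1+k)^5$. Using Lemma \ref{heat} for the undifferentiated factors, we find that the operator has norm $\lc d^4(1+k)^{20}\nu_k^n$ on $L^p$. Its kernel has $\|\cdot\|_*\le(C(1+k))^{5d}$. Now apply Proposition \ref{glue} with $K''=0$ and $\ell_0=C(d+k)^2$.
\end{proof}

\begin{lemma}\label{nec}
$W_k\|m_k\|_\infty\lc(1+k)\,\cB(m)$.
\end{lemma}

\begin{proof}
Let $\Lambda(s)=\log\Gamma(s)-\log\Gamma(n-s)$ for $0<\Re s<n$. The Fourier transform of $|x|^{-2s}$ is $\pi^n4^{n-s}e^{-\Lambda(s)}|\xi|^{2s-2n}$, and so
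\begin{equation}\label{power}
L^{i\gamma}|x|^{-2s}=4^{i\gamma}e^{\Lambda(s+i\gamma)-\Lambda(s)}|x|^{-2s-2i\gamma},\qquad\gamma\in\R.
\end{equation}
In the strip $|\Re s-na|\le2$ we have
\begin{equation}\label{Lambda}
\Lambda'(s)=\log s+\log(n-s)+O(n^{-1}),\quad\Lambda''=O(n^{-1}),\quad\Lambda'''=O(n^{-2}).
\end{equation}
By Stirling's formula and \eqref{ray},
$$\Re\Lambda(n\alpha)=n\big(a\log|\alpha|-b\log|1-\alpha|+\tau\theta_k\big)+(a-b)\,n\log(n/e)+O(1),$$
and the same holds with $\beta,\tau'$ in place of $\alpha,\tau$. With $u_0=\log(\tau'/\tau)$ we therefore have
\begin{equation}\label{match}
\big|e^{\Lambda(n\beta)-\Lambda(n\alpha)}\big|\asymp W_k,\qquad\Lambda'(n\beta)-\Lambda'(n\alpha)=u_0+O(n^{-1}).
\end{equation}

Let $\eps>0$ be a small constant depending on $p$, and let $\mu=\eps n\min\{1+k,n\}^{-1/2}$. Then $1/\eps\le\mu\le\eps n$ for large $d$. Writing $u=\log|x|^2$, define the radial Schwartz functions
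$$
f(x)=e^{-n\alpha u-\mu^2u^2/2},\qquad g(x)=e^{-n(1-\beta)u-\mu^2(u-u_0)^2/2}.
$$
Radial integrals are computed with the measure $\frac\omega2e^{nu}du$, so $\|g\|_{p'}\asymp(\omega/\mu)^b$. By \eqref{layers},
$$
\|m(tL)f\|_p\le\cB(m)\Big(\frac\omega d\Big)^a\int|n\alpha+\mu^2u|\,e^{-\mu^2u^2/2}du\lc\cB(m)\Big(\frac\omega n\Big)^a\frac n\mu.
$$
By Plancherel's theorem, $\int(m(e^vL)f)\,g\,dx=M*\Xi(v)$, where $\Xi\in L^1(\R)$ is determined by $\wh\Xi(\gamma)=\int(L^{i\gamma}f)\,g\,dx$. Thus
\begin{equation}\label{tested}
\|M*\Xi\|_\infty\lc\cB(m)\,\frac\omega\mu\Big(\frac n\mu\Big)^b\lc\cB(m)\,\frac\omega\mu\,(1+k).
\end{equation}

It remains to compute $\wh\Xi$ near $k$. If $X$ is a standard normal variable, then $f(x)=\E\,|x|^{-2(n\alpha+i\mu X)}$. From \eqref{power} and $n\beta=n\alpha+ik$ we get
$$
\wh\Xi(k+y)=\sqrt{\frac\pi2}\,\frac\omega\mu\,4^{i(k+y)}\,
\E\exp\Big(E(\mu X,y)-iu_0(\mu X+y)-\tfrac12\big(X+\tfrac y\mu\big)^2\Big),
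$$
where $E(x,y)=\Lambda(n\beta+ix+iy)-\Lambda(n\alpha+ix)$. The right side is holomorphic for complex $|y|\le2$. For such $y$ and real $x$, \eqref{Lambda} gives $\partial_x^2E=O(\min\{1+k,n\}n^{-2})=O(\eps^2\mu^{-2})$. By Taylor's formula and \eqref{match},
$$
E(\mu X,y)=E(0,0)+iy\Lambda'(n\beta)+iu_0\mu X+O(n^{-1}+\eps|X|+\eps^2X^2).
$$
Consequently
$$
\wh\Xi(k+y)=\Xi_0\,e^{iwy}\,(1+O(\eps)),\qquad|y|\le2,
$$
where $|\Xi_0|\asymp\omega W_k/\mu$, and $w=\Lambda'(n\beta)+\log4-u_0$ has bounded imaginary part. Fix $\eps$ so that the error term is at most $1/2$. By Cauchy's estimates its derivative is bounded on $[-1,1]$. The factor $e^{iy\Re w}$ corresponds to a translation. Hence $\wh\varphi(\cdot-k)/\wh\Xi$ is the Fourier transform of a function $\kappa$ with $\|\kappa\|_1\lc\mu/(\omega W_k)$. Since $M_k=M*\Xi*\kappa$, the lemma follows from \eqref{tested}.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{upper}}\label{concl}

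We may assume that $\cB(m)\le1$. Recall that $\|m(L)\|_{q\to q}\le\|m(L)\|_{p\to p}$ for $p\le q\le2$. The finitely many dimensions $\frac{2+p}{2-p}<d<d_0(p)$ are therefore covered by \eqref{hns}, with a Gaussian $\eta$, and \eqref{layers}. Let $d\ge d_0(p)$.

\smallskip
\noindent{\it Proof of \eqref{endpoint}.} The first inequality is trivial. By Proposition \ref{long}, $\|m^\lo(L)\|_{p\to p}\lp1$, and hence $\cB(m^\sh)\lp1$. We apply \S\ref{gausssect} to $m^\sh$. Lemmas \ref{suff} and \ref{nec} give
$$\sum_{|k|\le d^{20}}\|m_k^\sh(L)\|_{p\to p}\lp1.$$
For $|k|>d^{20}$ we use the derivative bound of Proposition \ref{long} and divide by $(i\gamma)^N$ on the support of $\wh\varphi(\cdot-k)$. This gives
$$\|m_k^\sh\|_\infty\lc N(|k|-1)^{-N}d^{9N}\le|k|^{-d^2/2}.$$
By Lemma \ref{suff} and \eqref{W}, the sum of the corresponding operator norms is
$\lc\sum_{|k|>d^{20}}|k|^A(C|k|)^d|k|^{-d^2/2}\lc1$. This proves \eqref{endpoint}.

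\smallskip
\noindent{\it Proof of \eqref{general}.} If $q-p\le d^{-1/4}$, then $d\le D^4$, and \eqref{general} follows from \eqref{endpoint} after enlarging $A$. Let $q-p>d^{-1/4}$, so that $D=(q-p)^{-1}$. We now apply \S\ref{gausssect} to $m$ itself.

The function $e^{-iku}M_k(u)$ has spectrum in $[-1,1]$. The Fourier transform of $e^u\exp(-e^u)$ is $\Gamma(1-i\gamma)$, which has no zeros. Dividing by it, we see that $\la^{-ik}m_k(\la)$ has the form required in (III), with $\|w\|_\infty\lc\|m_k\|_\infty$. By (IV), Lemma \ref{nec} and \eqref{W},
$$
\sum_{|k|\le\sqrt d}\|m_k(L)\|_{q\to q}\lc\sum_k(1+|k|)^{3/2}e^{-(\phi_p-\phi_q)|k|}\lc(q-p)^{-5/2}.
$$
Each $m_k$ is an integral of dilates of $m$ against a measure of bounded mass. So the remainder $m-\sum_{|k|\le\sqrt d}m_k$ defines an operator of norm $\lp1$ on $L^p$, by \eqref{endpoint}. Its norm on $L^2$ is $\lc e^{-c\sqrt d}$, by Lemma \ref{nec} and \eqref{W}. By the Riesz--Thorin theorem its norm on $L^q$ is $\lc d^A\exp(-cd^{1/4})\lc1$. \qed

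\section{The lower bound}\label{lowsect}

In this section we prove Theorem \ref{lower}. We first show that, near the boundary of its sector of contractivity, the heat semigroup acts like a shift on a long sequence of Gaussians. We then construct a random polynomial in this shift whose norm is not detected by the dilates of $\eta$.

Normalize $\|\eta\|_p=1$, and replace $D$ by its integer part. We may assume that $D$ is large in terms of $p$, since otherwise $m=1$ will do. Let
$$N=\lfloor D^{1/12}\rfloor,\qquad z=z_0e^{i/D},\qquad S(s)=e^{-szL},\qquad u(s)=S(s)\eta,$$
where $z_0=e^{i(\phi_p-\pi/2)}$. By Lemma \ref{heat} with $k=0$, complex conjugation and the semigroup property, $e^{-\zeta L}$ is a contraction on $L^p$ for $|\arg\zeta|\le\pi/2-\phi_p$, in every dimension. With Cauchy's estimates we get
\begin{equation}\label{semigroup}
\|S(s)\|_{p\to p}\le1,\qquad\|S'(s)\|_{p\to p}\lc D/s.
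\end{equation}
Our multiplier will have the form
$$
m(\la)=\sum_{k=1}^N\kappa(k)\exp(-kD^{-5/12}z\la),\quad\text{so that}\quad
\cB_\eta(m)=\sup_{t>0}\Big\|\sum_{k=1}^N\kappa(k)u(kt)\Big\|_p.
$$
The operator $m(L)$ is bounded on $L^q$. Since $m$ is analytic, $\cB_\eta(m)>0$ unless $m=0$.

\begin{lemma}\label{shift}
For every sequence $\xi$ supported in $[-N,N]$,
$$\|\kappa*\xi\|_{\ell^q}\lc\|m(L)\|_{q\to q}\|\xi\|_{\ell^q}.$$
\end{lemma}

\begin{proof}
Restricting a continuous multiplier to a subspace does not increase its norm (\cite{deleeuw}), so we may work in $\R^D$. Let $w_0=\sqrt a-i\sqrt b$, so that $w_0^2=z_0$. For $0\le k\le3N$ let
$$g_k(x)=w^{-D/2}e^{-|x|^2/4w},\qquad w=w_0+sz,\qquad s=kD^{-5/12}\le3D^{-1/3}.$$
Then $S(D^{-5/12})g_k=g_{k+1}$. After translating $\xi$ by $N$, it therefore suffices to show that
\begin{equation}\label{basis}
\Big\|\sum_{k=0}^{3N}c_kg_k\Big\|_q\asymp\|g_0\|_q\,\|c\|_{\ell^q}.
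\end{equation}
The norm $\|g_k\|_q$ is proportional to $\exp(-\frac D2\Upsilon(s))$, where
$$\Upsilon(s)=(1-\tfrac2q)\log|w|+\tfrac1q\log\Re w.$$
If $q$ and $z$ are replaced by $p$ and $z_0$, then $|w|^2=1+2\sqrt a\,s+s^2$ and $\Re w=\sqrt a+(2a-1)s$, and the linear and quadratic Taylor coefficients of $\Upsilon$ vanish. Since $|q-p|+|z-z_0|\lc1/D$, it follows that $\Upsilon(s)-\Upsilon(0)=O(s^3+s/D)=O(1/D)$. Thus $\|g_k\|_q\asymp\|g_0\|_q$.

Next, $|g_k|^q/\|g_k\|_q^q$ is a centered normal density with variance $2|w|^2/(q\Re w)$ in each coordinate. The logarithmic derivative of this variance in $s$ is $a^{-1/2}+O(D^{-1/3})$, so consecutive variances have ratio at least $1+cD^{-5/12}$. By the exponential tail bound for the $\chi^2$ distribution there are disjoint annuli $R_k$ with $\|g_k\chi_{R_k^c}\|_q\lc e^{-cD^{1/6}}\|g_k\|_q$. This gives \eqref{basis}.
\end{proof}

Only polynomially many dilates of $\eta$ need to be considered.

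\begin{lemma}\label{net}
There is a set $\cT\subset(0,\infty)$ with $\#\cT\le N^{16}$ such that for each $t>0$ there is $t'\in\cT$ with $\|u(kt)-u(kt')\|_p\lc1/N$ for $1\le k\le N$.
\end{lemma}

\begin{proof}
The function $\|u(s)\|_p$ is nonincreasing. Split $(0,\infty)$ into at most $N^2$ intervals on which it varies by at most $N^{-2}$. Suppose that $s,s',s''$ lie in the same interval and $s''\ge DN^2\max\{s,s'\}$. By \eqref{semigroup},
$$\big\|\tfrac12(u(s)+u(s'))\big\|_p\ge\big\|\tfrac12(u(s''+s)+u(s''+s'))\big\|_p\ge\|u(s'')\|_p-CN^{-2}.$$
The uniform convexity inequality (see \cite{bcl})
$$\big\|\tfrac12(f+g)\big\|_p^2+(p-1)\big\|\tfrac12(f-g)\big\|_p^2\le\tfrac12\big(\|f\|_p^2+\|g\|_p^2\big)$$
now gives $\|u(s)-u(s')\|_p\lc1/N$. So one point $t'$ serves for all $t$ such that $[t,DN^3t]$ lies in a given interval. The remaining $t$ lie in at most $N^2$ intervals of logarithmic length $\log(DN^3)$. There we take a net of logarithmic spacing $1/(DN)$ and use \eqref{semigroup}. The number of points is $O(N^{15}\log N)$.
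\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $J=\lfloor N^{1/4}\rfloor$ and $P=\lfloor N^{1/10000}\rfloor$. Choose, independently and uniformly, integers $h_1,\dots,h_{200}$ in $[1,N/(400P)]$, integers $x_1,\dots,x_J$ in $[1,N/2]$, and signs $\epsilon_1,\dots,\epsilon_J$. Let $\pi_l$ be the uniform probability distribution on $\{0,h_l,\dots,(P-1)h_l\}$, and put
$$\pi=\pi_1*\dots*\pi_{200},\qquad\kappa=\sum_{j=1}^J\epsilon_j\,\pi(\cdot-x_j).$$
Then $\kappa$ is supported in $[1,N]$.

\smallskip
\noindent{\it The operator norm.} Let $Q$ be the support of $\pi$, and let $\xi$ be the characteristic function of $Q-Q$. Then $\pi*\xi=1$ on $Q$, and $\#(Q-Q)\le2^{200}\#Q$. The difference set of the support of $\pi*\xi$ has at most $(6P)^{200}$ elements. With probability at least $1-CJ^2P^{200}/N\ge3/4$, the $J$ translates of $\pi*\xi$ therefore have disjoint supports. In that case Lemma \ref{shift} and $q-p\le1/D$ give
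\begin{equation}\label{large}
\|m(L)\|_{q\to q}\gtrsim J^{1/q}\gtrsim J^a.
\end{equation}

\smallskip
\noindent{\it The test.} Fix $t\in\cT$. Let $u_k=u(kt)$ for $1\le k\le N$, and $u_k=0$ for other integers $k$. For sequences $v=(v_k)_{k\in\Z}$ in $L^p$ write
$$[v]=\Big(\frac1N\sum_k\|v_k\|_p^p\Big)^{1/p},\qquad(\Pi_lv)_k=\sum_i\pi_l(i)v_{k+i},\qquad\Pi=\Pi_{200}\cdots\Pi_1.$$
Each $\Pi_l$ is a contraction for $[\,\cdot\,]$. Let $U=(N^{-1}\sum_k|u_k|^p)^{1/p}$, so that $\|U\|_p\le1$. Split $u_k=u_k'+u_k''$, where $u_k'$ is the restriction of $u_k$ to the set where $|u_k|>J^{a/2}U$. For each $x$, at most $NJ^{-1/2}$ of the numbers $u_k'(x)$ are nonzero.

Condition on $h_1,\dots,h_{l-1}$ and let $v=\Pi_{l-1}\cdots\Pi_1u'$. Then $[v]\le1$, and $v(x)$ has at most $P^{200}NJ^{-1/2}$ nonzero entries. Call a nonzero entry $v_k(x)$ \emph{crowded} if $v_{k+ih_l}(x)\ne0$ for some $0<|i|<P$. This has probability $\lc P^{202}J^{-1/2}$. By Markov's inequality the crowded part $v^c$ of $v$ satisfies $[v^c]^p\le1/P$, except with probability $CP^{203}J^{-1/2}\le N^{-1/10}$. Each average in $\Pi_l(v-v^c)$ contains at most one nonzero term, so $[\Pi_l(v-v^c)]\le P^{-b}$. Thus $[\Pi_lv]\le2P^{-b}$, except with conditional probability $N^{-1/10}$. Success for one of the $200$ values of $l$ is enough. Hence, outside an event of probability $N^{-20}$,
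$$[\Pi u']\le2P^{-b}.$$

Fix such $h_1,\dots,h_{200}$ and consider
$$Y=\Big\|\sum_k\kappa(k)u_k\Big\|_p=\Big\|\sum_j\epsilon_j(\Pi u)_{x_j}\Big\|_p.$$
Since $\E|\sum\epsilon_jc_j|^p\le\sum|c_j|^p$, the contribution of $u'$ to $\E Y$ is $\lc J^aP^{-b}$. For $u''$ we have, at every point of $\R^d$,
$$
\E\Big|\sum_j\epsilon_j(\Pi u'')_{x_j}\Big|^2\lc\frac JN\sum_k|u_k''|^2\le J\,(J^{a/2}U)^{2-p}U^p=J^{a+1/2}U^2,
$$
so its contribution is $\lc J^{a/2+1/4}$. Changing one pair $(\epsilon_j,x_j)$ changes $Y$ by at most $2$. The bounded differences inequality \cite{mcd} shows that $Y>\E Y+J^{a/2+1/4}$ has probability at most $\exp(-\frac12J^{a-1/2})\le N^{-20}$.

Since $\#\cT\le N^{16}$, there is a choice of $\kappa$ for which \eqref{large} holds and these estimates hold for every $t\in\cT$. By Lemma \ref{net} and $\|\kappa\|_{\ell^1}\le J$,
$$\cB_\eta(m)\lc J^aP^{-b}+J^{a/2+1/4}+J/N.$$
As $a>1/2$ and $b>0$, the right side is $\lc J^aD^{-\delta_p}$ for some $\delta_p>0$. Comparison with \eqref{large} completes the proof.
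\end{proof}

\end{document}
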